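\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes]{revtex4}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[theorem]
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Quantum no-go theorems that survive closed timelike curves:\\
The optimal cost of cloning and deleting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine how large a Deutsch closed timelike curve (CTC) must be
to clone or delete an unknown pure state of dimension $d$. Neither task can be
done exactly if the CTC has a separable Hilbert space, which answers a question
of Brun, Wilde and Winter. The least CTC dimension for cloning with error
$\epsilon$ lies between $(c/\epsilon)^{d-1}$ and $(160/\epsilon)^{d-1}$, where
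$c>0$ is an absolute constant. Thus a single extra copy costs essentially as
much as a classical description of the state. For $n$-qubit inputs, small
$\epsilon$ and large $n$, cloning takes $\Theta(2^n\log(1/\epsilon))$ CTC
qubits, whereas deleting takes $\Theta(n/\epsilon)$. With polynomially many CTC
qubits, the best cloning fidelity tends to $1/2$, as it does without a CTC. The
exponential cost disappears if one may select an approximately self-consistent
state.
\end{abstract}
\maketitle

\section{Introduction}

\noindent The no-cloning \cite{wz} and no-deleting \cite{pb} theorems are
consequences of the linearity of quantum mechanics. It is natural to ask how
much of them remains in a nonlinear theory, such as Deutsch's model of a
causality respecting (CR) system interacting with a closed timelike curve (CTC)
\cite{deu}. This model is very powerful. For example, it solves all problems in
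PSPACE with polynomial resources \cite{aw}.\\

\noindent Brun, Harrington and Wilde \cite{bhw} showed that a CTC can
distinguish any finite set of pure states, and conjectured that universal
cloning is possible with fidelity approaching one. Ahn {\em et al.} \cite{ahn}
cloned finite sets exactly and studied a universal cloner numerically. Brun,
Wilde and Winter \cite{bww} proved the conjecture (see also \cite{yuan}). Their
circuit stores $N$ outcomes of an informationally complete measurement in the
CTC and estimates the state from them. Estimation from $N$ copies has mean
infidelity at least $(d-1)/(N+d)$ \cite{bm}, so this circuit uses
$\Omega(\epsilon^{-1}d\log d)$ CTC qubits for a small error $\epsilon$. They
asked whether exact cloning is possible with a finite CR system and an infinite
CTC. Kumar {\em et al.} \cite{kumar} proposed exact cloning and deleting through
``popping up'' and ``elimination'' of quantum information, by invoking
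self-consistency at intermediate stages of a circuit. They also introduced a
relaxed consistency condition. We know of no earlier lower bound on the size of
the CTC for either task.\\

\noindent Let us fix the model. The input and a CR ancilla in a fixed pure state
interact unitarily with a CTC system $C$ of dimension $D$. This defines an
ordinary channel $\Lambda$ on the input and $C$, which we call a machine. A
state $\sigma$ of $C$ is \emph{consistent} with the input $\rho$ if
\begin{equation}
\Tr_{\rm CR}\Lambda(\rho\otimes\sigma)=\sigma ,
\label{eq-deutsch}
\end{equation}
and the CR output is then $\rho'=\Tr_C\Lambda(\rho\otimes\sigma)$. As in
\cite{bhw,ahn,bww,kumar}, the condition is solved separately for each input
(cf.\ \cite{blss}).

Write $\psi=\ket\psi\bra\psi$ for a pure state on $\mathbb C^d$, $d\ge2$. A
\emph{cloner} receives $\psi$ and outputs two qudits $B_1,B_2$, and it may
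discard anything else. A \emph{deleter} receives $\psi\otimes\psi$ and may
discard nothing. It is thus an isometry, whose CR output consists of a qudit $B$
and a system $E$ comprising the other qudit and the whole ancilla. The errors
are
\begin{align}
\epsilon_{\rm cl}(\psi)&=1-\tfrac12\sum_{i=1,2}\bra\psi\rho'_{B_i}\ket\psi,\\
\epsilon_{\rm del}(\psi)&=1-\bra{\psi,0}\rho'_{BE}\ket{\psi,0},
\end{align}
where $\ket0$ is a fixed blank state of $E$. Let $D_{\rm cl}(d,\epsilon)$ and
$D_{\rm del}(d,\epsilon)$ be the least $D$ for which some machine has error at
most $\epsilon\in(0,1)$ for every $\psi$ and every consistent state.

Our lower bounds assume less. We say that a machine has \emph{mean error} at
most $\epsilon$ if the Haar average of its error is at most $\epsilon$ for
\emph{some} measurable choice $\sigma_\psi$ of consistent states. A measurable
choice always exists: take the Ces\`aro limit of the iterates of the map in
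(\ref{eq-deutsch}), starting from $I/D$. The bounds on $D_{\rm cl}$ and
$D_{\rm del}$ therefore do not depend on a rule for choosing among several
solutions. We write $\Sym^N$ for the symmetric subspace of $N$ qudits, $\Pi_N$
for its projector, and
\begin{equation}
s_N=\dim\Sym^N=\binom{N+d-1}{d-1}.
\end{equation}
Recall that $\int\psi^{\otimes N}d\psi=\Pi_N/s_N$.\\

\noindent Our main result is that, for an absolute constant $c>0$ and all $d$
and $\epsilon$,
\begin{equation}
\Big(\frac c\epsilon\Big)^{d-1}\le D_{\rm cl}(d,\epsilon)
\le\Big(\frac{160}\epsilon\Big)^{d-1}.
\label{eq-main}
\end{equation}
The upper bound reduces the number of CTC qubits in \cite{bww} to
$(d-1)\log_2(160/\epsilon)$. The lower bound shows that no machine can save more
than $O(d)$ further qubits. We also find the cost of deleting, which is
exponentially smaller at fixed error.

The machines are constructed in Sec.~\ref{sec-pop}. Exact cloning and deleting
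are ruled out in Sec.~\ref{sec-exact}, and the matching lower bounds are proved
in Sec.~\ref{sec-lower}. Section~\ref{sec-tweak} treats the relaxed consistency
condition, and Sec.~\ref{sec-concl} concludes.

\section{Popping up and elimination with a finite CTC}
\label{sec-pop}

\noindent We first give approximate versions of the two phenomena of
\cite{kumar} that obey Eq.~(\ref{eq-deutsch}).\\

\noindent{\bf Popping Up of a Classical Description:}\\

\noindent The idea of letting the CTC point to a nearby element of a net of
states appears in \cite{ahn,bww}. As noted in \cite{bww}, the difficulty is to
control inputs outside the net. We do so by moving the pointer only after a run
of failed tests, a device from finite-memory statistics \cite{robbins}.

\begin{theorem}
\label{thm-net}
There is a machine with $D\le4d\,(20/\epsilon)^{d-1}$ that has a unique
consistent state for every $\psi$, and outputs the classical label of a pure
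state $x$ with $\mathbb E\,|\langle x|\psi\rangle|^2\ge1-\epsilon$. It can
therefore prepare any number of clones, each with infidelity at most $\epsilon$.
\end{theorem}

\begin{proof}
Put $\delta=\sqrt{\epsilon/5}$ and $k=4d$. Let $X$ be a maximal set of pure
states with pairwise trace distances at least $\delta$. Put
$q_x=1-|\langle x|\psi\rangle|^2$, so that $\sqrt{q_x}$ is the distance from $x$
to $\psi$. By maximality, $\min_xq_x\le\delta^2$. A ball of radius $t\le1$ has
Haar measure $t^{2(d-1)}$, and the open balls of radius $\delta/2$ about the
points of $X$ are disjoint. Hence $|X|\le(20/\epsilon)^{d-1}$ and
\begin{equation}
\#\{x:\sqrt{q_x}\le t\}\le(1+2t/\delta)^{2(d-1)}.
\label{eq-pack}
\end{equation}

Order $X$ cyclically. The CTC has the orthonormal basis $\ket{x,j}$, with
$x\in X$ and $0\le j<k$. Let $(x,j)^+=(x,j+1)$ for $j<k-1$, and let
$(x,k-1)^+=(x^+,0)$, where $x^+$ follows $x$. With $Q_x=I-\ket x\bra x$, define
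\begin{align}
V\ket\phi\ket{x,j}={}&\langle x|\phi\rangle\,\ket{a_{x,j}}_E\ket{x,0}\nonumber\\
&+\big(\ket{b_{x,j}}\otimes Q_x\ket\phi\big)_E\,\ket{(x,j)^+}.
\label{eq-V}
\end{align}
Here $E={\rm span}\{a_{x,j}\}\oplus({\rm span}\{b_{x,j}\}\otimes\mathbb C^d)$.
All the $\ket{a_{x,0}}$ equal one vector $\ket0$, and apart from this the labels
are orthonormal. Then $V$ is an isometry. It tests whether the input is $x$,
resets the counter on a pass, and advances it on a failure.

After $E$ is traced out, the only off-diagonal entries of $\sigma$ that survive
are those between $(x,0)$ and $(x',0)$. They are multiplied by
$\langle x|\psi\rangle\langle\psi|x'\rangle$, which has modulus below one. So a
consistent state is diagonal, and it is stationary for the Markov chain that
sends $(x,j)$ to $(x,j)^+$ with probability $q_x$ and to $(x,0)$ otherwise.
Copying the label $x$ to a CR register before applying $V$ does not change this
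conclusion.

If some $q_x=0$, then $(x,0)$ is absorbing and is reached from every state, so
the output is exact. Otherwise the chain is irreducible, and substitution shows
that its stationary law is
\begin{equation}
\pi(x,j)=q_x^{\,j-k}/Z,\qquad Z\ge\delta^{-2k}.
\end{equation}
For $i\ge1$, consider the points with $2^i\delta<\sqrt{q_x}\le2^{i+1}\delta$.
By (\ref{eq-pack}) there are at most $81^{i(d-1)}$ of them, and each has
probability at most $k\,4^{-ik}$. With
$y=4\cdot81^{d-1}/256^d\le3^{1-d}/64$, we obtain
\begin{equation}
\mathbb E\,q_x\le4\delta^2+16d\,\delta^2\sum_{i\ge1}y^i\le5\delta^2=\epsilon .
\end{equation}
\end{proof}

\begin{remark}
Since $4d\le8^{d-1}$, this proves the upper bound in (\ref{eq-main}).
\end{remark}

\noindent{\bf Elimination in a Closed System:}

\begin{theorem}
\label{thm-elim}
With $N=\lceil1/\epsilon\rceil$,
\begin{equation}
D_{\rm del}(d,\epsilon)\le
\min\Big\{4d\Big(\frac{40}\epsilon\Big)^{d-1},\ \frac Nd\,s_N\Big\}.
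\end{equation}
\end{theorem}

\begin{proof}
Both machines leave the first copy untouched. For the first bound, apply
(\ref{eq-V}) to the second copy without copying the label. The system $E$ ends
in $\ket0$ unless the test fails or $j\ge1$. The first event has probability
$\mathbb Eq_x$. By stationarity, the second has probability at most
$\mathbb Eq_x$, because $j\ge1$ is reached only through a failure. Now use
Theorem~\ref{thm-net} with $\epsilon/2$.

For the second bound we use a buffer of copies, in the spirit of the catalysts
of \cite{duan}. Let $C=\bigoplus_{j<N}\Sym^j$, which has dimension $Ns_N/d$. For
$j<N-1$, move the subspace $\Sym^{j+1}\subset\mathbb C^d\otimes\Sym^j$ into
sector $j+1$ of $C$, leaving $E$ in $\ket0$. Move the orthogonal complement of
these subspaces isometrically into a part of $E$ orthogonal to $\ket0$, leaving
$C$ in the empty sector $\ket\emptyset$. If $p$ is the probability of the latter
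branch, Eq.~(\ref{eq-deutsch}) reads
\[
\sigma=K\sigma K^\dagger+p\ket\emptyset\bra\emptyset ,
\]
where $K^N=0$ and $K^j\ket\emptyset=\ket\psi^{\otimes j}$ for $j<N$. Iterating
gives $\sigma=p\bigoplus_{j<N}\psi^{\otimes j}$. The error is therefore $p=1/N$.
\end{proof}

\section{Impossibility of exact cloning and deleting}
\label{sec-exact}

\noindent Ahn {\em et al.} \cite{ahn} applied monotonicity of the fidelity to
the CR and CTC outputs separately. Applying it to the joint output gives a no-go
theorem. The same mechanism forces exact catalysts to be unbounded in resource
theories \cite{rt}.

\begin{theorem}
\label{thm-exact}
{\bf (No Exact Cloning or Deleting)} If a machine clones, or deletes, two
distinct nonorthogonal pure states with zero error, then the corresponding
consistent states are orthogonal. Hence no CTC with a separable Hilbert space
allows exact cloning or deleting of all pure states.
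\end{theorem}

\begin{proof}
Let $F(\alpha,\beta)=\|\sqrt\alpha\sqrt\beta\|_1$,
$\kappa=|\langle\psi|\phi\rangle|\in(0,1)$ and $f=F(\sigma_\psi,\sigma_\phi)$.
An exact CR output is pure, so it is uncorrelated with $C$. By
(\ref{eq-deutsch}), a cloner therefore maps $\psi\otimes\sigma_\psi$ to
$\psi\otimes\psi\otimes\sigma_\psi$, and likewise for $\phi$. Channels do not
decrease $F$, so $\kappa f\le\kappa^2f$. A deleter is an isometry and preserves
$F$, so $\kappa^2f=\kappa f$. In both cases $f=0$. There is a continuum of
pairwise nonorthogonal pure states, whereas a separable Hilbert space supports
only countably many mutually orthogonal states.
\end{proof}

\begin{remark}
The exact protocols of \cite{kumar} thus cannot be realized under
Eq.~(\ref{eq-deutsch}). In that cloning circuit, the CTC enters in the state
$\psi$ and leaves in the blank state. In the deleting circuit, the two
consistency conditions hold together only if $\psi$ is already blank.
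\end{remark}

\begin{remark}
Theorem~\ref{thm-exact} answers the question of \cite{bww} in the negative for
separable spaces. For pure inputs, separability cannot be dropped. Give $C$ an
orthonormal basis $\ket{x,j}$, where $x$ runs over all pure states and $j\ge0$.
Test whether the input is $x$, and record the result in the ancilla. On a pass,
output $x\otimes x$ and leave $C$ unchanged. On a failure, increase $j$ by one.
For $x\ne\psi$, consistency forces the weight of $(x,j)$ to vanish, by induction
on $j$. So the consistent states are those supported on $x=\psi$, and cloning is
exact.
\end{remark}

\section{Optimality of cloning and deleting in presence of CTCs}
\label{sec-lower}

\noindent We will run the channel $\Lambda$ for $T$ rounds on the same system
$C$, starting from $\sigma_\psi$ and supplying a fresh input in each round. This
is the unwrapped circuit of \cite{rm}, used here only as a mathematical device.
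By (\ref{eq-deutsch}), the marginal of $C$ is $\sigma_\psi$ after every round,
so the output of every round has the marginal $\rho'$. The outputs may be
correlated with each other and with $C$.\\

\noindent{\bf The Cost of Cloning:}\\

\noindent For a family of states $\tau_\psi$ with Haar average $\bar\tau$, let
$\chi(\tau)=S(\bar\tau)-\int S(\tau_\psi)d\psi$ be its Holevo information, in
nats. (A closely related quantity is applied to ordinary cloners in \cite{ml}.)
It is at most the logarithm of the dimension, and it does not increase under
channels that are independent of $\psi$. For a family on two systems $Y$ and
$M$,
\begin{equation}
\chi(\tau^{YM})\le\chi(\tau^Y)+2S(\bar\tau^M).
\label{eq-chain}
\end{equation}
This follows from subadditivity for $\bar\tau$, the Araki--Lieb inequality for
$\tau_\psi$, and concavity of $S$ (cf.\ \cite{cdnt}).

A state of $d$ bosonic modes with mean particle number at most $\nu$ has entropy
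at most the thermal value $d\,g(\nu/d)$, where $g(t)=\ln(1+t)+t\ln(1+1/t)$.
Since $\ln(1+t)\le\sqrt t$, such a state satisfies
\begin{equation}
S\le2\sqrt{d\nu}.
\label{eq-boson}
\end{equation}
In particular, $\ln s_N\le2\sqrt{dN}$, and the binary entropy obeys
$h(p)\le2\sqrt p$.

The plan is to show that $\chi(\psi^{\otimes T}\otimes\sigma_\psi)$ grows by
only $O(d)$ as $T$ grows to $d/\epsilon$, so that $\sigma_\psi$ must already
hold nearly all the information. The cloner turns $T$ copies into $2T$ imperfect
ones. These cannot simply be fed back, since nothing is known about the machine
on imperfect inputs. We therefore repair them \emph{exactly}, using operations
that depend on $\psi$ but add little information about it.

For a collection of qudits, $G=\sum_i\psi_i$ counts the \emph{good} particles
and $W=\sum_i(I-\psi_i)$ counts the \emph{defects}. The first step makes the
particles bosonic by discarding antisymmetric pairs, as in qubit purification
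\cite{cem}.

\begin{lemma}
\label{lem-sym}
There is a channel from $m$ qudits to $\bigoplus_{j\le m}\Sym^j$, independent of
$\psi$, such that for every $\psi$ and every input state,
\[
\langle W\rangle_{\rm out}\le\langle W\rangle_{\rm in},\qquad
m-\langle G\rangle_{\rm out}\le2\langle W\rangle_{\rm in}.
\]
\end{lemma}

\begin{proof}
Initially all qudits are active. Let $P_{ij}$ project onto the antisymmetric
subspace of qudits $i,j$, and let $H=\sum_{i<j}P_{ij}$, summed over active
pairs. The kernel of $H$ is the symmetric subspace of the active qudits. Apply
the instrument whose Kraus operators are the projector onto this kernel and the
operators $P_{ij}H^{-1/2}$, with the inverse taken on the support. On the first
outcome, stop and output the active qudits. On outcome $ij$, set this pair aside
and repeat.

Every Kraus operator lies in the algebra generated by permutations. It thus
commutes with the defect number of all $m$ qudits, whose mean is unchanged. This
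gives the first inequality. A pair that was set aside is orthogonal to
$\ket\psi\ket\psi$, so it contains at least as many defects as good particles.
Finally, $m-\langle G\rangle_{\rm out}$ is the mean total number of defects plus
the mean number of good particles set aside. This gives the second inequality.
\end{proof}

\noindent The second step separates the good particles from the defects. It
adapts the Zeno interferometer of \cite{kwiat}.

\begin{lemma}
\label{lem-zeno}
Let $\tau_\psi$ be a family on $(\bigoplus_{j\le m}\Sym^j)\otimes C$ with
$\int\langle W\rangle d\psi\le\nu$. There is a family
$\tau'_\psi=\bigoplus_j\psi^{\otimes j}\otimes\sigma_{\psi,j}$, with the same
marginals on $C$, such that
\[
\chi(\tau')\le\chi(\tau)+100\sqrt{d\nu}.
\]
Its particle number $J$ is distributed as the number of survivors when each good
particle of $\tau_\psi$ is lost independently with a fixed probability below
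$1/10$.
\end{lemma}

\begin{proof}
Give the bosons an additional two-dimensional path label. Let $u_r,v_r$ be the
orthonormal path basis obtained by rotating $u_0,v_0$ through the angle
$r\theta$, where $\theta=\pi/50$. Start with all particles in path $u_0$. For
$r=1,\dots,25$, reset the single mode $v_r\otimes\psi$ to the vacuum.

These resets act only on modes with internal state $\psi$. The defects are
therefore untouched and stay in path $u_0$. After step $r$, all remaining good
particles are in path $u_r$, and each step acts on them as a loss channel of
transmissivity $\cos^2\theta$. The overall survival probability is
$\cos^{50}\theta\ge1-\pi^2/100>9/10$.

To bound the change of $\chi$ in step $r$, let $M$ consist of the $d$ modes of
path $v_r$, and let $Y$ consist of path $u_r$ and $C$. This tensor factorization
does not depend on $\psi$. The reset acts only on $M$, so it leaves the family
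on $Y$ unchanged, and the Holevo information of that family is at most the total
before the step. After the reset, $M$ contains only defects, so its average
state has mean particle number at most $\nu$. By (\ref{eq-chain}) and
(\ref{eq-boson}), the step raises $\chi$ by at most $4\sqrt{d\nu}$.

Since $u_{25}\perp u_0$, path $u_{25}$ finally contains only good particles.
Discard path $u_0$ and measure the particle number. This does not increase
$\chi$, and gives a family of the stated form. No step has acted on $C$.
\end{proof}

\begin{theorem}
\label{thm-clone}
{\bf (Cost of Cloning)} There is an absolute constant $c>0$ such that every
cloner with mean error at most $\epsilon$ satisfies
\begin{equation}
\ln D\ge\chi(\sigma)\ge(d-1)\ln(c/\epsilon).
\end{equation}
\end{theorem}

\begin{proof}
Write $\chi_T=\chi(\psi^{\otimes T}\otimes\sigma_\psi)$ and
$T'=\lceil3T/2\rceil\le2T$. We first show that
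\begin{equation}
\chi_{T'}-\chi_T\le\sqrt{dT}\,\big(190\sqrt\epsilon+10e^{-T/200}\big).
\label{eq-step}
\end{equation}

Run the cloner for $T$ rounds. This gives $m=2T$ qudits with
$\int\langle W\rangle d\psi\le m\epsilon$. Apply Lemma~\ref{lem-sym}, and then
Lemma~\ref{lem-zeno} with $\nu=m\epsilon$. The resulting family $\tau'$ has the
marginal $\sigma_\psi$ on $C$, and
\begin{equation}
\chi(\tau')\le\chi_T+100\sqrt{2dT\epsilon}.
\label{eq-a}
\end{equation}

Let $p$ be the Haar-averaged probability that $J<T'$, that is, $J<3m/4$. This
event requires $m-G>m/10$ or $G-J>3m/20$, where $G$ is the number of good
particles after Lemma~\ref{lem-sym}. By that lemma and Markov's inequality, the
first has probability at most $20\epsilon$. The variable $G-J$ is stochastically
dominated by a binomial variable with parameters $m$ and $1/10$. Hoeffding's
inequality then gives
\begin{equation}
p\le20\epsilon+e^{-T/100}.
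\label{eq-b}
\end{equation}

If $J\ge T'$, keep $T'$ copies in a register $R$. Otherwise put $R$ in an
orthogonal empty state $\emptyset$. This operation is independent of $\psi$. Now
adjoin a register $M$ that supplies the copies when they are missing. The state
of $RMC$ is
\[
\psi^{\otimes T'}\!\otimes\emptyset\otimes\!\sum_{j\ge T'}\sigma_{\psi,j}
+\emptyset\otimes\psi^{\otimes T'}\!\otimes\!\sum_{j<T'}\sigma_{\psi,j}.
\]
By (\ref{eq-chain}), adjoining $M$ raises $\chi$ by at most
\begin{align}
2h(p)+2p\ln s_{T'}&\le4\sqrt p+4p\sqrt{2dT}\nonumber\\
&\le10\sqrt{p\,dT}.
\label{eq-c}
\end{align}
Keeping the occupied register is a channel independent of $\psi$, and it yields
exactly $\psi^{\otimes T'}\otimes\sigma_\psi$. Since
$100\sqrt2+10\sqrt{20}<190$, Eqs.~(\ref{eq-a})--(\ref{eq-c}) prove
(\ref{eq-step}).

Let $T_0=d$ and $T_{i+1}=\lceil3T_i/2\rceil$, and let $L$ be the first index
with $T_L\ge d/\epsilon$. The $T_i$ grow geometrically, so
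\[
\sum_{i<L}\sqrt{T_i}\le\frac{\sqrt{d/\epsilon}}{1-\sqrt{2/3}} .
\]
Moreover, $\sum_{T\ge1}\sqrt Te^{-T/200}$ converges. Summing (\ref{eq-step})
therefore gives $\chi_{T_L}\le\chi_d+c_1d$, with $c_1$ an absolute constant. By
(\ref{eq-chain}) and (\ref{eq-boson}), $\chi_d\le\chi(\sigma)+4d$. On the other
hand,
\[
\chi_{T_L}\ge\chi(\psi^{\otimes T_L})=\ln s_{T_L}\ge(d-1)\ln(1/\epsilon),
\]
because $s_N\ge(N/d)^{d-1}$. As $d\le2(d-1)$, the theorem holds with
$c=e^{-2(c_1+4)}$.
\end{proof}

\begin{remark}
This completes the proof of (\ref{eq-main}). In particular,
$\ln D_{\rm cl}/[(d-1)\ln(1/\epsilon)]\to1$ as $\epsilon\to0$, uniformly in $d$.
The constant $c$ given by the proof is very small, and we have not optimized it.
The next theorem covers large errors, with explicit constants.
\end{remark}

\begin{theorem}
\label{thm-half}
{\bf (No Cloning with a Small CTC)} If $1\le\lceil\ln D\rceil<d$, then the mean
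fidelity $\mathcal F=1-\int\epsilon_{\rm cl}(\psi)d\psi$ of any cloner obeys
\begin{equation}
\mathcal F\le\frac12+\frac{7}{2\ln(d/\lceil\ln D\rceil)} .
\end{equation}
\end{theorem}

\begin{proof}
Run the cloner for $T=\lceil\ln D\rceil$ rounds, and let $\tau_\psi$ be the
state of the $m=2T$ output qudits. Then
\begin{equation}
\chi(\tau)\le\ln(Ds_T)\le T+T\ln(2ed/T).
\label{eq-up}
\end{equation}
Put $z=d/(2m)$ and $O_\psi=G\ln(1+z)$, so that
$e^{O_\psi}=(I+z\psi)^{\otimes m}$. Since $s_j\ge d^j/j!$,
\[
\Big\|\int e^{O_\psi}d\psi\Big\|\le\sum_j\binom mj\frac{z^j}{s_j}
\le\sum_j\Big(\frac{mz}d\Big)^j\le2 .
\]
Measuring $O_\psi$ and applying the classical Gibbs inequality gives
$S(\tau_\psi\|\bar\tau)\ge\Tr\tau_\psi O_\psi-\ln\Tr\bar\tau e^{O_\psi}$.
Averaging over $\psi$ and using concavity of the logarithm, we find
\[
\chi(\tau)\ge2T\mathcal F\ln\frac d{4T}-\ln2 .
\]
Comparison with (\ref{eq-up}) gives $(2\mathcal F-1)\ln(d/T)\le2+6\ln2<7$.
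\end{proof}

\begin{remark}
For $n$-qubit inputs, even $2^{0.99n}$ CTC qubits give only
$\mathcal F\le\frac12+O(1/n)$. Fidelity $\frac12$ needs no CTC: one can return
the input together with a blank qudit.
\end{remark}

\noindent{\bf The Cost of Deleting:}

\begin{theorem}
\label{thm-del}
Every deleter with mean error at most $\epsilon\le1/100$ satisfies
\begin{equation}
D\ge\frac{s_N}{2d},\qquad N=\Big\lceil\frac1{100\,\epsilon}\Big\rceil .
\end{equation}
\end{theorem}

\begin{proof}
Running the deleter for $T$ rounds defines an isometry $V_T$. Let
$\omega=V_T(\psi^{\otimes2T}\otimes\sigma_\psi)V_T^\dagger$, let $P$ project onto
$\ket{\psi,0}^{\otimes T}$, and put $\alpha=\Tr_{\rm CR}(P\omega)$. Then
$0\le\alpha\le\sigma_\psi$, and the union bound gives
$\Tr\alpha\ge1-T\epsilon_{\rm del}(\psi)$. Also,
\[
F(\omega,P\otimes\sigma_\psi)=F(\alpha,\sigma_\psi)\ge\Tr\alpha .
\]
The trace distance between $\omega$ and $P\otimes\sigma_\psi$ is thus at most
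$\sqrt{1-F^2}\le\sqrt{2T\epsilon_{\rm del}(\psi)}$. Consider the channel that
appends $T$ blanks and then applies a channel inverting $V_T$ on its range. It
takes $\psi^{\otimes T}\otimes\sigma_\psi$ to within this distance of
$\psi^{\otimes2T}\otimes\sigma_\psi$.

Let $N'$ be the largest power of two not exceeding $1/(50\epsilon)$, so that
$N'\ge N$. Compose these channels for $T=1,2,4,\dots,N'/2$, discard $C$, and
call the result $\mathcal R$. By the triangle inequality and concavity of the
square root, the mean trace distance between
$\mathcal R(\psi\otimes\sigma_\psi)$ and $\psi^{\otimes N'}$ is at most
$(2+\sqrt2)\sqrt{N'\epsilon}<1/2$. Since $\psi\otimes\sigma_\psi\le I$,
\begin{align*}
\frac12&\le\int\Tr\big[\psi^{\otimes N'}\mathcal R(\psi\otimes\sigma_\psi)\big]d\psi\\
&\le\frac{\Tr[\Pi_{N'}\mathcal R(I)]}{s_{N'}}\le\frac{dD}{s_N}.
\end{align*}
\end{proof}

\begin{remark}
Theorems~\ref{thm-elim} and \ref{thm-del} match. For fixed $d$, they give
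$D_{\rm del}=\Theta(\epsilon^{-(d-1)})$. For all $d$ and all
$\epsilon\le1/1500$, they give
\[
\tfrac1{200}\ln s_{\lceil1/\epsilon\rceil}\le\ln D_{\rm del}
\le2\ln s_{\lceil1/\epsilon\rceil}.
\]
Here we used $s_j\ge j$, $s_{100N}\le s_N^{100}$, and $s_{15}\ge4d^2$, the last
of which follows by induction on $d$. For $d=2^n\ge\epsilon^{-2}$, deleting
therefore takes $\Theta(n/\epsilon)$ CTC qubits.
\end{remark}

\begin{remark}
Deleting is thus exponentially cheaper than cloning, although each ideal task is
the reverse of the other. A deleter can release $1/\epsilon$ stored copies into
its ancilla in an event of probability $\epsilon$. The reversed machine would
need those copies to be supplied to it.
\end{remark}

\section{Cloning and teleportation under the tweaked Deutsch condition}
\label{sec-tweak}

\noindent Kumar {\em et al.} \cite{kumar} allow the final CTC state $\sigma'$ to
differ from the initial state $\sigma$, subject to
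\begin{equation}
(1-\eta)\sigma\le\sigma'\le(1+\eta)\sigma .
\label{eq-tweak}
\end{equation}
We take $0<\eta<1$. The construction below, which is a form of embezzling
\cite{vdh}, shows that Theorems~\ref{thm-clone} and \ref{thm-half} depend on
exact consistency.

\begin{theorem}
Let $L=\lceil\ln(2/\epsilon)/\ln(1+\eta)\rceil$. There is a cloner with
$D\le(d+1)^{2L}$ such that, for every $\psi$, some CTC state obeys
(\ref{eq-tweak}) and gives error at most $\epsilon$.
\end{theorem}

\begin{proof}
Let $C=\bigoplus_{j=0}^{2L}\Sym^j$, which has dimension
$\binom{2L+d}{d}\le(d+1)^{2L}$. The machine measures $j$. If $0<j<2L$, it
outputs the input and one stored qudit. If $j=2L$, it does so with probability
$\eta$. In all other cases it leaves $C$ alone and outputs a fixed state. Take
$\sigma\propto\bigoplus_jw_j\psi^{\otimes j}$, where $w_j=(1+\eta)^{-|j-L|}$ for
$0<j<2L$ and
\[
w_0=\frac{(1+\eta)^{1-L}}\eta,\qquad w_{2L}=\frac{(1+\eta)^{-L}}\eta .
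\]
The interaction multiplies $w_j$ by $1+\eta$ for $j<L$, by $(1+\eta)^{-1}$ for
$L\le j<2L$, and by $1-\eta$ for $j=2L$. Hence (\ref{eq-tweak}) holds. Errors
occur only in the two end sectors, and $\sum_{j\le L}w_j=(1+\eta)/\eta$. The
error is therefore at most $2(1+\eta)^{-L}\le\epsilon$.
\end{proof}

\begin{remark}
This uses $O(n\eta^{-1}\log(2/\epsilon))$ CTC qubits for $n$-qubit inputs. The
freedom to select the solution is essential. A machine that works for every
solution of (\ref{eq-tweak}) also works for the exact ones, and so it obeys
Theorem~\ref{thm-clone}.
\end{remark}

\noindent Ref.~\cite{kumar} obtained the fidelity $(1+\eta)/2$ for teleporting a
qubit into the CTC, assuming a particular form of the final state. This value is
optimal, and it extends to all dimensions.

\begin{theorem}
Suppose that a qudit is teleported into a $d$-dimensional CTC whose initial
marginal $\sigma$ is independent of the input. Allowing any shared entanglement,
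the largest mean fidelity compatible with (\ref{eq-tweak}) is $(1+\eta)/d$. It
exceeds the classical value $2/(d+1)$ \cite{hhh} if and only if
$\eta>(d-1)/(d+1)$.
\end{theorem}

\begin{proof}
We have $\bra\psi\sigma'\ket\psi\le(1+\eta)\bra\psi\sigma\ket\psi$, and the
right side averages to $(1+\eta)/d$. For equality, teleport through a maximally
entangled state, so that $\sigma=I/d$. Then depolarize the result to
$\sigma'=t\psi+(1-t)I/d$, with $t=\eta/(d-1)$. The eigenvalues of $\sigma'$ are
$(1+\eta)/d$, with eigenvector $\ket\psi$, and $(1-t)/d\ge(1-\eta)/d$. So
(\ref{eq-tweak}) holds.
\end{proof}

\section{Conclusion}
\label{sec-concl}

\noindent The exact no-cloning and no-deleting theorems remain true in Deutsch's
model for every CTC with a separable Hilbert space. Both tasks can be done
approximately, and for small errors we have found the required number of CTC
qubits up to constant factors, uniformly in the dimension. For cloning we have
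also found the exact leading term, $(d-1)\log_2(1/\epsilon)$. A CTC of
polynomial size can decide any problem in PSPACE and can delete an $n$-qubit
state to any fixed accuracy, yet it cannot clone that state with fidelity above
$\frac12+o(1)$.\\

\noindent Our lower bounds apply to every machine that handles all pure states,
including those that also accept mixed states. We have not determined the
optimal cost for mixed inputs, or the best constants in (\ref{eq-main}).

\end{document}
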